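\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\title{Multipole Expansions of Monopoles in $\IR^3$, Calorons, and Instantons on ALF Spaces}
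\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study finite energy monopoles on $\IR^3$, calorons, and instantons on multi-centered Taub-NUT manifolds, with arbitrary symmetry breaking. We show that, up to an exponentially small error, each is given near infinity by a convergent series in $r^{-1/2}$. In particular, each differs from a sum of $U(1)$ solutions by $O(r^{-2})$. This rate is sharp and answers a question of Cherkis and Stern. We prove the same rate on every ALF gravitational instanton.
\end{abstract}

\section{Introduction}\label{Intro}
A {\em monopole} on an open subset of $\IR^3$ is a hermitian vector bundle $E$ with a unitary connection $A$ and a skew-hermitian endomorphism $\Phi$ such that $F_A=\ast d_A\Phi$. An {\em instanton} on an oriented Riemannian 4-manifold is a unitary connection with square integrable, anti-self-dual curvature. Constructions of moduli spaces of monopoles, and of instantons on ALF spaces, begin by prescribing the behavior of the fields at infinity. One therefore needs to know what behavior finite energy forces.

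For $SU(2)$ monopoles this was determined by Jaffe and Taubes \cite{JT80}, and on asymptotically conical 3-manifolds by Fadel \cite{Fa21}. Hurtubise \cite{Hu85} used twistor theory to compute the asymptotic Higgs field of an $SU(2)$ monopole on $\IR^3$, which is a harmonic function. In higher rank, Cherkis, Larra\'in-Hubach, and Stern \cite{CLS21} showed that an instanton on a multi-centered Taub-NUT manifold is a sum of $U(1)$ instantons up to $O(r^{-2})$, provided the symmetry breaking is maximal, that is, the holonomy at infinity has distinct eigenvalues. For arbitrary symmetry breaking, Charbonneau and Nagy \cite{CN22} constructed monopoles from Nahm data, and Mendizabal \cite{Me24} constructed moduli spaces of monopoles that are assumed to approach an abelian model in a weighted norm.

Cherkis and Stern \cite{CS25} then dispensed with maximal symmetry breaking. For monopoles, calorons, and multi-centered Taub-NUT instantons of finite energy, they proved that the curvature is $O(r^{-2})$ and that the solution splits into $U(1)$ solutions up to $o(\frac1r)$. They asked whether the weaker error term is due to their method or to new behavior of the solutions.

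In this paper we show that the error is always $O(r^{-2})$, and we determine the solution to all orders by a convergent series. New behavior does occur, but it begins exactly at order $r^{-2}$, where the coefficient of the series can be nonabelian.

To state the results, we first describe the series. Set $r=|x|$. For $\beta\in\frac12\IZ$, let $\cO(2\beta)$ be the line bundle on $S^2$ whose sections are the functions on $S^3\subset\IC^2$ with $f(e^{i\chi}z)=e^{2i\beta\chi}f(z)$. A {\em Dirac bundle} is a finite sum
$$W=\oplus_\beta W(\beta),\qquad W(\beta)=\cO(2\beta)\otimes\IC^{N_\beta},$$
with its homogeneous connection $B_0$ and the endomorphism $\phi_0=\oplus\, i\beta$. Pulled back to $\IR^3\setminus\{0\}$, the pair $(B_0,\frac{\phi_0}{r})$ is a sum of $U(1)$ monopoles. We write $T^{\beta\beta'}:W(\beta')\to W(\beta)$ for the blocks of an endomorphism $T$.

Let $\cI:=\{1,\frac32,2,\ldots\}$. A {\em moment} of order $n\in\cI$ is a skew-hermitian endomorphism $M_n$ of $W$ such that the entries of $M_n^{\beta\beta'}$ are harmonic polynomials on $\IC^2$ of bidegree $(n+q,n-q)$, where $q=\beta-\beta'$. The block is required to vanish unless $n\pm q$ are both positive integers. In Section \ref{secseries} we attach to each sequence of moments a formal solution of the monopole equation, its {\em multipole series}
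\begin{align}\label{series}
\hat B=B_0+\sum_{n\in\cI}r^{-n}a_n,\qquad \hat\Phi=\frac{\phi_0}{r}+\sum_{n\in\cI}r^{-n-1}\psi_n .
\end{align}
Here $\psi_n$ is $M_n$ plus a universal polynomial in the lower moments, and $a_n$ is a one-form on $S^2$. Thus both terms of index $n$ have Euclidean norm $O(r^{-n-1})$. We call the series {\em convergent} if it converges, with all derivatives, outside some ball.

We write $f=O'(r^{-\nu})$ if $|\nabla^mf|=O(r^{-\nu-m})$ for all $m\geq0$. We call $f$ {\em negligible} if this holds for all $\nu$, and {\em exponentially small} if there is $c>0$ with $|\nabla^mf|=O(e^{-cr})$ for all $m$. Our first theorem concerns monopoles.

\begin{theorem}\label{thmA}
Let $K\subset\IR^3$ be compact, and let $(E,A,\Phi)$ be a monopole on $\IR^3\setminus K$ with $F_A\in L^2$. There are a finite set $\Lambda\subset\IR$, Dirac bundles $W_\lambda$ with convergent multipole series $(\hat B_\lambda,\hat\Phi_\lambda)$, and, outside a ball, a unitary isomorphism $E=\oplus_{\lambda\in\Lambda}W_\lambda$ such that
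$$(A,\Phi)-\oplus_\lambda(\hat B_\lambda,i\lambda+\hat\Phi_\lambda)\quad\text{is exponentially small.}$$
In particular, $(A,\Phi)$ differs from a sum of $U(1)$ monopoles by $O'(r^{-2})$, and the eigenvalues of $\Phi$ have the form $i\lambda+\frac{i\beta}{r}+O(r^{-2})$. The corresponding spectral projections $P_{\lambda,\beta}$ satisfy, for some $c>0$,
\begin{align}
|P_{\lambda_1,\beta_1}d_AP_{\lambda_2,\beta_2}|&=O(e^{-cr}) &&\text{for }\lambda_1\neq\lambda_2,\label{projl}\\
|P_{\lambda,\beta_1}d_AP_{\lambda,\beta_2}|&=O(r^{-2-|\beta_1-\beta_2|}) &&\text{for }\beta_1\neq\beta_2.\label{projb}
\end{align}
\end{theorem}

For instantons we also need only the end of the manifold. A {\em Gibbons--Hawking end} is a principal circle bundle $\Pi:X\to\{r>R_0\}$ with metric
\begin{align}\label{GH}
g_0=Vdx^2+V^{-1}\eta^2,\qquad d\eta=\ast_{\IR^3}dV,
\end{align}
oriented by $dx^1\wedge dx^2\wedge dx^3\wedge\eta$. Here $\eta=d\theta+\omega$ is a connection form, $\theta$ has period $2\pi$, and $V>0$ is harmonic with limit $l>0$ at infinity. Examples are the ends of $\IR^3\times S^1$ and of the $k$-centered Taub-NUT manifolds $TN_k$. The {\em lift} of a pair $(B,\Phi)$ is the connection $\Pi^*B-V^{-1}\Phi\,\eta$. As Kronheimer \cite{Kr85} observed, it is anti-self-dual exactly when $(B,\Phi)$ is a monopole.

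\begin{theorem}\label{thmB}
Let $(E,A)$ be an instanton on a Gibbons--Hawking end. There are a finite set $\Lambda\subset\IR$ of numbers distinct modulo $l$, Dirac bundles $W_\lambda$ with convergent multipole series $(\hat B_\lambda,\hat\Phi_\lambda)$, and, for large $r$, a unitary isomorphism $E=\oplus_{\lambda\in\Lambda}\Pi^*W_\lambda$ such that
\begin{align}\label{normal}
A-\oplus_\lambda\left(\Pi^*\hat B_\lambda-V^{-1}(i\lambda+\hat\Phi_\lambda)\eta\right)
\end{align}
is exponentially small. In particular, $A$ differs from a sum of $U(1)$ instantons by $O'(r^{-2})$. The holonomy around the circle fiber has eigenvalues $\exp\frac{2\pi i}{V}(\lambda+\frac\beta r+O(r^{-2}))$, and the corresponding spectral projections satisfy \eqref{projl} and \eqref{projb}.
\end{theorem}

\begin{remark}
In \cite{CS25} the right sides of \eqref{projl} and \eqref{projb} are $O(r^{-N})$ for all $N$, and $o(r^{-1})$, respectively. The labels $\lambda,\beta$ used there for instantons describe $\nabla_\theta$, while ours describe $-V\nabla_\theta$. This is why our integrality condition is simply $2\beta\in\IZ$.
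\end{remark}

An {\em ALF end of order $\tau>0$} is the manifold $X$ with any metric $g=g_0+O'(r^{-\tau})$. We impose no curvature equation on $g$.

\begin{theorem}\label{thmC}
Let $(E,A)$ be an instanton on an ALF end of order $\tau>0$. Then $F_A=O'(r^{-2})$. There are Dirac bundles $W_\lambda$, moments of all orders $n<\tau$, and an isomorphism $E=\oplus\Pi^*W_\lambda$ for large $r$ with the following property. For $0<\nu<\tau$, the difference \eqref{normal}, formed with the terms $n<\nu$ of the series, is $O'(r^{-1-\nu})$. In particular, if $\tau>1$, then $A$ differs from the lift of a sum of $U(1)$ monopoles by $O'(r^{-2})$.
\end{theorem}

\begin{remark}
A complete hyperk\"ahler ALF manifold with faster than quadratic curvature decay is either some $TN_k$, $k\geq0$, or is of dihedral type \cite{Mi11,CC19}. In the dihedral case a double cover of its end is an ALF end of order $3$ \cite[Theorem 1.1]{CC19}. Hence quadratic curvature decay and the $O(r^{-2})$ estimate hold on every ALF gravitational instanton, after passing to this cover if necessary. We do not prove convergence in the dihedral case.
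\end{remark}

For solutions defined near infinity, the description in Theorems \ref{thmA} and \ref{thmB} is optimal.

\begin{theorem}\label{thmD}
On any Dirac bundle, every sequence of moments with $\|M_n\|_{L^2}\leq C^n$ has a convergent multipole series. Its sum is a monopole with $L^2$ curvature outside a ball, and lifts to an instanton on any Gibbons--Hawking end. The exponent in \eqref{projb} is attained for every $\beta_1\neq\beta_2$. There is also a rank two example whose curvature is not within $o(r^{-3})$ of the curvature of any sum of $U(1)$ connections.
\end{theorem}

The proofs do not use the results of \cite{CS25}. We begin with approximate monopoles whose Higgs field tends to zero. In the variable $t=\log r$ the monopole equation is a gradient flow on $S^2$, and a {\L}ojasiewicz inequality, used as in \cite{Si83}, gives convergence at some polynomial rate. The true rates are the negative eigenvalues of the Hessian $L$. This linear computation is a radial gauge counterpart of the indicial root computations of Kottke \cite{Ko13} and Mendizabal \cite{Me24}. Sums of the rates are again rates, so one expects resonances and powers of $\log r$. We show that every resonant term vanishes, because all highest weight eigenvectors of $L$ point along one complex covector.

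To reduce an instanton to this situation, we use the holonomy to lift the circle action to $E$, and we average the connection. The small logarithm of the holonomy plays the role of the truncated Higgs field of \cite{CS25}. As in \cite{JT80,CC19,Mo17}, the noninvariant part decays rapidly. We prove this before knowing any decay rate for $F_A$, and quadratic decay then follows from the maximum principle.

Convergence needs a further idea, since an exponentially small source can make a multipole series diverge even for the Laplace equation. We use Hitchin's scattering operator \cite{Hi82} along lines far from the origin, in the spirit of \cite{Hu85}. The scattering matrix of the instanton is holomorphic in the position of the line, so its Laurent coefficients obey Cauchy estimates. We express these coefficients as iterated integrals of the moments and solve for the moments.

\section{Monopoles in Radial Gauge}
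All estimates below are for large $r$, and constants may depend on the solution. We use two standard facts repeatedly. The first is Uhlenbeck's $\epsilon$-regularity theorem \cite[Section 2.3]{DK90}. Consider a ball of radius $\rho$ whose metric, rescaled to unit size, is close to the Euclidean metric and bounded in $C^\infty$. An anti-self-dual connection on it with $\|F_A\|_{L^2}\leq\epsilon_0$ satisfies $|\nabla^mF_A|\leq C_m\rho^{-2-m}\|F_A\|_{L^2}$ at the center. The second is the interpolation inequality
\begin{align}\label{interp}
\|f\|_{C^m}\leq C_m\|f\|_{L^2}^{1/2}\|f\|_{C^{2m+6}}^{1/2},
\end{align}
valid on a fixed ball of dimension at most four.

We fix the Hopf map by
\begin{align}\label{hopf}
w:=x^1+ix^2=2r\bar z_1z_2,\qquad s:=x^3=r(|z_1|^2-|z_2|^2).
\end{align}
The connection on $\cO(2\beta)$ is $d-2\beta\sum\bar z_jdz_j$, and its curvature satisfies $\ast F=-i\beta$ on the unit sphere. The functions $z_1,z_2$ are holomorphic sections of $\cO(1)$, and $\ast=-i$ on $(1,0)$-forms.

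Let $(B,\Phi)$ be a unitary connection and a skew-hermitian endomorphism outside a ball. Radial parallel transport identifies the bundle with a pullback from $S^2$. Set $t=\log r$ and $\phi=r\Phi$. The pair becomes a path $\bc(t)=(B(t),\phi(t))$ of pairs on $S^2$. Define $\varepsilon$ by
\begin{align}\label{flow}
\dot\bc=\cN(\bc)+\varepsilon,\qquad \cN(B,\phi):=(-\ast d_B\phi,\ \phi+\ast F_B),
\end{align}
where the operators in $\cN$ are those of the unit sphere. The components of $\varepsilon$ are those of the two-form $F_B-\ast_{\IR^3}d_B\Phi$ on the cylinder $\IR\times S^2$. Thus monopoles are the paths with $\varepsilon=0$. The map $\cN$ is the $L^2$ gradient of the gauge invariant functional
$$\cF(B,\phi):=\int_{S^2}\left(\langle\phi,\ast F_B\rangle+\tfrac12|\phi|^2\right).$$

\begin{lemma}\label{zeros}
Every zero of $\cN$ is isomorphic to the pair $\bc_0=(B_0,\phi_0)$ of a Dirac bundle.
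\end{lemma}
\begin{proof}
The endomorphism $\phi$ is parallel, and on its $i\beta$ eigenbundle $\ast F_B=-i\beta$. The endomorphism bundle of this eigenbundle is flat, hence trivial. So the eigenbundle is a sum of parallel line bundles with $\ast F=-i\beta$. Each has degree $2\beta$, and a connection on a line bundle over $S^2$ is determined up to gauge by its curvature.
\end{proof}

Fix a Dirac bundle, write $d$ for $d_{B_0}$, and put $\bc=\bc_0+u$ with $u=(a,\psi)$. Then \eqref{flow} reads
\begin{align}\label{ueq}
\dot u=Lu+Q(u,u)+\varepsilon,
\end{align}
where $L$ is the symmetric operator and $Q$ the symmetric bilinear map given by
\begin{align*}
L(a,\psi)&:=(-\ast d\psi+\ast[\phi_0,a],\ \psi+\ast da),\\
Q(u,u')&:=\tfrac12\left(-\ast[a,\psi']-\ast[a',\psi],\ \ast(a\wedge a'+a'\wedge a)\right).
\end{align*}

\section{Analyzing \texorpdfstring{$L$}{L}}
We extend $L$ and $Q$ complex linearly to pairs with values in $\mathrm{End}\,W$. Both are $SU(2)$-equivariant. Let $\cH_j$, $j\in\{0,\frac12,1,\ldots\}$, be the spin $j$ isotypic component of the space of pairs. It is finite dimensional and preserved by $L$. The Casimir operator is elliptic, so we may define the Sobolev norms by
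$$\|u\|_m^2:=\sum_j(1+j)^{2m}\|u_{[j]}\|^2_{L^2},\qquad u=\sum_j u_{[j]},\quad u_{[j]}\in\cH_j.$$
Then $L$ has an eigenbasis that is orthogonal for all these norms. Since $Q$ contains no derivatives, $\|Q(u,u')\|_m\leq C_m\|u\|_m\|u'\|_m$ for $m\geq2$.

We recall the monopole harmonics \cite{WY76}. The sections of $\cO(2q)$ contain the spin $j$ representation once for each $j\in\{|q|,|q|+1,\ldots\}$, and no other representations. It consists of the harmonic polynomials of bidegree $(j+q,j-q)$, and $d^*d$ acts on it as $j(j+1)-q^2$. We take weights with respect to $z\mapsto(e^{i\chi/2}z_1,e^{-i\chi/2}z_2)$, so the highest weight vector is $z_1^{j+q}\bar z_2^{\,j-q}$. Away from the poles define the scalar one-forms
\begin{align}\label{gamma}
\gamma_+:=\frac{\nabla z_1}{z_1},\qquad\gamma_-:=\frac{\nabla\bar z_2}{\bar z_2},\qquad\gamma:=i(\gamma_--\gamma_+).
\end{align}

\begin{proposition}\label{specL}
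The eigenvalues of $L$ lie in $\frac12\IZ$, and $L\geq-j$ on $\cH_j$. Every element of $\cH_j\cap\Ker L$ has the form $(d\xi,[\phi_0,\xi])$. For $n>0$, the space $\cK_n:=\Ker(L+n)$ lies in $\cH_n$. Its $(\beta,\beta')$ block, with $q=\beta-\beta'$, is zero unless $n\pm q$ are positive integers, and then has entries
\begin{align}\label{evec}
\left(\frac{iq\,df+n\ast df}{n^2-q^2},\ f\right),\qquad f\text{ harmonic of bidegree }(n+q,n-q).
\end{align}
Every vector of weight $n$ in $\cK_n$ has the form $(\gamma\xi,\xi)$.
\end{proposition}
\begin{proof}
It suffices to treat one matrix entry, with values in $\cO(2q)$. There $[\phi_0,\cdot]=iq$. For a section $f$ of spin $j$, set $e_1=(df,0)$, $e_2=(\ast df,0)$, and $e_3=(0,f)$. Using $\ast ddf=-iqf$, we compute
$$Le_1=iq(e_2-e_3),\qquad Le_2=-iqe_1-(j(j+1)-q^2)e_3,\qquad Le_3=e_3-e_2.$$
If $j=0$, then $e_1=e_2=0$ and the eigenvalue is $1$. If $j>0$, this $3\times3$ matrix has the distinct eigenvalues $j+1$, $0$, and $-j$. Eigenvectors for the last two are
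$$e_1+iqe_3\qquad\text{and}\qquad u_f:=iqe_1+je_2+(j^2-q^2)e_3 .$$
For $f=z_1^{j+q}\bar z_2^{\,j-q}$ we have $df=((j+q)\gamma_++(j-q)\gamma_-)f$. Since $\ast\gamma_\pm=\mp i\gamma_\pm$,
$$u_f=(j^2-q^2)(\gamma f,f).$$
By equivariance, $f\mapsto u_f$ is zero for $j=|q|$ and injective for $j>|q|$.

A pair orthogonal to $e_1,e_2,e_3$ for all $f$ has the form $(a,0)$ with $da=d\ast a=0$, and $L$ acts on it as $iq\ast$. The $(1,0)$ part of $a$ is a holomorphic section of $\cO(2q-2)$, so it vanishes unless $q\geq1$. Likewise the $(0,1)$ part vanishes unless $q\leq-1$. In both cases the eigenvalue is $|q|>0$.
\end{proof}

Thus the moments $M_n$ are exactly the second components of the skew-hermitian elements $m_n$ of $\cK_n$. The next corollary is the reason no logarithms appear.

\begin{corollary}\label{null}
If $m\in\cK_n$ and $m'\in\cK_{n'}$, then $Q(m,m')$ has no component in $\cH_{n+n'}$.
\end{corollary}
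\begin{proof}
The spin $n+n'$ part of $\cK_n\otimes\cK_{n'}$ is generated by products of vectors of weights $n$ and $n'$. The map $Q$ is equivariant, and it annihilates each product $(\gamma\xi,\xi)\otimes(\gamma\xi',\xi')$ because $[\xi,\xi']+[\xi',\xi]=0$ and $\gamma\wedge\gamma=0$.
\end{proof}

\section{Multipole Series}\label{secseries}
Given moments $M_n$, with corresponding $m_n\in\cK_n$, we define the coefficients $u_n=(a_n,\psi_n)$ of \eqref{series} by
\begin{align}\label{rec}
u_n:=m_n-(L+n)^{-1}\sum_{n'+n''=n}Q(u_{n'},u_{n''}),\qquad n,n',n''\in\cI.
\end{align}

\begin{proposition}\label{formal}
The sum in \eqref{rec} lies in $\cH_{n-1}\oplus\cH_{n-2}\oplus\cdots$, where $L+n\geq1$, so $u_n$ is well defined. The series $\sum e^{-nt}u_n$ formally solves \eqref{ueq} with $\varepsilon=0$. Moreover,
\begin{align}\label{select}
u_n^{\beta\beta'}=0\quad\text{for } n<1+|\beta-\beta'|.
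\end{align}
\end{proposition}
\begin{proof}
Suppose that $u_{n'}-m_{n'}\in\cH_{n'-1}\oplus\cH_{n'-2}\oplus\cdots$ for all $n'<n$. By the Clebsch--Gordan rule, $Q(u_{n'},u_{n''})$ lies in $\cH_n\oplus\cH_{n-1}\oplus\cdots$, and its $\cH_n$ component is that of $Q(m_{n'},m_{n''})$. This vanishes by Corollary \ref{null}, which completes the induction. We then have $-nu_n=Lu_n+\sum Q(u_{n'},u_{n''})$, which is the formal equation. Finally, \eqref{select} holds for $m_n$. It passes through \eqref{rec} by the triangle inequality, since $L$ preserves blocks.
\end{proof}

We will use the following majorant estimate twice.

\begin{lemma}\label{major}
Suppose that numbers $x_n\geq0$, $n\in\cI$, satisfy
$$x_n\leq C^n+\sum_{k\geq2}\ \sum_{n_1+\cdots+n_k=n}x_{n_1}\cdots x_{n_k}.$$
Then $x_n\leq C_1^n$, with $C_1$ depending only on $C$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ with $\sum_{n\in\cI}(C\delta)^n\leq\frac18$, and set $X_n=\sum_{n'\leq n}x_{n'}\delta^{n'}$. Then $X_n\leq\frac18+\sum_{k\geq2}X_{n-1}^k$. If $X_{n-1}\leq\frac14$, this gives $X_n\leq\frac18+\frac1{12}<\frac14$. By induction $x_n\leq\delta^{-n}$.
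\end{proof}

\begin{corollary}\label{conv}
If $\|M_n\|_{L^2}\leq C^n$, then the multipole series is convergent and its sum is a monopole.
\end{corollary}
\begin{proof}
By \eqref{evec}, $\|m_n\|_2$ grows at most exponentially. By \eqref{rec}, $\|u_n\|_2\leq\|m_n\|_2+C_2\sum\|u_{n'}\|_2\|u_{n''}\|_2$. Apply Lemma \ref{major} to $x_n=C_2\|u_n\|_2$. Since $\|u_n\|_m\leq(1+n)^m\|u_n\|_2$, the series converges with all derivatives for $r>C_1$.
\end{proof}

\section{Asymptotics of Approximate Monopoles}\label{secapprox}
In this section $(B,\Phi)$ is a pair outside a ball in $\IR^3$ such that, for some $\tau>0$,
\begin{align}\label{hyp}
\Phi=O'(r^{-1}),\qquad F_B-\ast d_B\Phi=O'(r^{-2-\tau}).
\end{align}
On the cylinder, $\phi$, the curvature, and all their covariant derivatives are then bounded. All covariant derivatives of $\varepsilon$ are $O(e^{-\tau t})$.

\begin{proposition}\label{limit}
There are a zero $\bc_0$ of $\cN$ and $\kappa>0$ such that $\|\bc(t)-\bc_0\|_m=O(e^{-\kappa t})$ for all $m$.
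\end{proposition}
\begin{proof}
The function $\cF(\bc(t))$ is bounded, and
\begin{align}\label{dF}
\frac{d}{dt}\cF(\bc)=\|\cN(\bc)\|_0^2+O(e^{-\tau t}).
\end{align}
Hence $I(t):=\int_t^\infty\|\cN(\bc)\|_0^2$ is finite. The integrand has bounded derivative, so it tends to zero. By Uhlenbeck compactness, every sequence $t_i\to\infty$ has a subsequence along which $\bc(t_i)$ converges smoothly, modulo gauge, to a zero of $\cN$. By Lemma \ref{zeros}, the ordered eigenvalues of $-i\phi$ approach the discrete set $\frac12\IZ$. Being continuous, they converge. So all subsequential limits are isomorphic to one pair $\bc_0$.

For each large $t$, the slice theorem \cite[Proposition 2.3.4]{DK90} gives a gauge in which $\bc(t)=\bc_0+u$, with $d^*a=0$ and $\|u\|_1\to0$ as $t\to\infty$. The operator $u\mapsto(Lu,d^*a)$ has injective symbol. It also has no kernel. Indeed, by Proposition \ref{specL} each spin component of an element of the kernel is $(d\xi,[\phi_0,\xi])$ with $d^*d\xi=0$. Then $d\xi=0$ and $[\phi_0,\xi]=-\ast dd\xi=0$. Therefore $\|u\|_1\leq C\|Lu\|_0$. As $\|Q(u,u)\|_0\leq C\|u\|_1^2$, we obtain $\|u\|_1\leq C\|\cN(\bc)\|_0$, and so
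$$|\cF(\bc)-\cF(\bc_0)|\leq C\|u\|_1^2\leq C\|\cN(\bc)\|_0^2 .$$

The two ends of this inequality are gauge invariant. With \eqref{dF} it gives $I\leq-C\dot I+Ce^{-\tau t}$. Hence $I=O(e^{-4\kappa t})$ for some $\kappa\in(0,\tau)$. By \eqref{interp}, all covariant derivatives of $\cN(\bc)$, and therefore of $\dot\bc$, are $O(e^{-\kappa t})$. Return to the radial gauge. Integration in $t$ shows that $\bc(t)$ converges in $C^0$. A $C^m$ bound on $B(t)$ converts the covariant estimates into $\|\dot\bc\|_{C^{m+1}}=O(e^{-\kappa t})$. By induction $\bc(t)$ converges at this rate in every $C^m$, and the limit is a zero of $\cN$.
\end{proof}

We use the limit to identify our bundle with a Dirac bundle. Then $u=\bc-\bc_0$ solves \eqref{ueq}. To expand $u$ we need a linear estimate with explicit constants. For fixed $T$ and $m$, set $|v|_\nu:=\sup_{t\geq T}e^{\nu t}\|v(t)\|_m$.

\begin{lemma}\label{linear}
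Let $0<\mu<\nu$, and suppose $\delta:=\mathrm{dist}(\nu,\frac12\IZ)>0$. Let $v$ be a smooth solution of $\dot v=Lv+h$ with $|v|_\mu$ and $|h|_\nu$ finite. Then there are $v_n\in\cK_n$ such that
$$v=\sum_{\mu\leq n<\nu}e^{-nt}v_n+\tilde v,\qquad|\tilde v|_\nu\leq e^{\nu T}\|v(T)\|_m+2\delta^{-1}|h|_\nu .$$
\end{lemma}
\begin{proof}
Let $P$ be the spectral projection of $L$ for $(-\infty,-\nu)$, and set
$$\tilde v(t):=e^{(t-T)L}Pv(T)+\int_T^te^{(t-t')L}Ph(t')dt'-\int_t^\infty e^{(t-t')L}(1-P)h(t')dt'.$$
The estimate follows from $\|e^{tL}P\|\leq e^{-(\nu+\delta)t}$ and $\|e^{-tL}(1-P)\|\leq e^{(\nu-\delta)t}$ for $t\geq0$. The component of $v-\tilde v$ along an eigenvector with eigenvalue $-n$ is a multiple of $e^{-nt}$. For $n>\nu$ it vanishes at $t=T$, and for $n<\mu$ it vanishes because $|v-\tilde v|_\mu<\infty$.
\end{proof}

\begin{proposition}\label{expand}
There are unique moments $M_n$, $n<\tau$, such that for every $\nu\in(0,\tau)$,
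\begin{align}\label{asym}
u=\sum_{n<\nu}e^{-nt}u_n+O(e^{-\nu t}),
\end{align}
with the same bound for all derivatives of the remainder on the cylinder.
\end{proposition}
\begin{proof}
We first prove \eqref{asym} in every norm $\|\cdot\|_m$. We may assume $\kappa<1$, and then it holds for $\nu=\kappa$. Suppose it holds with $\mu$ in place of $\nu$. Let $\mu<\nu\leq\min\{\mu+\kappa,\tau\}$ with $\nu\notin\frac12\IZ$. Set $M_n=0$ provisionally for $\mu\leq n<\nu$, and let $U=\sum_{n<\nu}e^{-nt}u_n$. Then $v=u-U$ is $O(e^{-\mu t})$, and
\begin{align}\label{veq}
\dot v-Lv=Q(u+U,v)+\left(LU+Q(U,U)-\dot U\right)+\varepsilon .
\end{align}
By Proposition \ref{formal}, the middle term is a finite sum of terms of order $e^{-nt}$ with $n\geq\nu$. So the right side is $O(e^{-\nu t})$. Lemma \ref{linear} supplies $v_n\in\cK_n$, and we redefine $m_n:=v_n$ for $\mu\leq n<\nu$. Since $\nu<\mu+1$, this changes $U$ exactly by $\sum e^{-nt}v_n$. Thus \eqref{asym} holds for $\nu$, and therefore for all smaller exponents. Iteration reaches every $\nu<\tau$. The $t$ derivatives are estimated by differentiating \eqref{veq}. The moments are unique because $m_n$ is the $\cH_n$ component of $u_n$.
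\end{proof}

If $F_B-\ast d_B\Phi$ is exponentially small, then $\tau$ is arbitrary and moments of all orders are defined. In this case \eqref{select} and \eqref{asym} give, in the Euclidean metric,
\begin{align}\label{blocks}
a^{\beta\beta'}=O'(r^{-2-|\beta-\beta'|}),\qquad\psi^{\beta\beta'}=O'(r^{-1-|\beta-\beta'|}).
\end{align}

\begin{proposition}\label{remainder}
Suppose that $F_B-\ast d_B\Phi$ is exponentially small and that $\|M_n\|_{L^2}\leq C^n$. Then $(B,\Phi)$ differs from the sum of its multipole series by an exponentially small term.
\end{proposition}
\begin{proof}
Let $U$ be the sum, which exists by Corollary \ref{conv}, and let $v=u-U$. Then $\dot v-Lv=Q(u+U,v)+\varepsilon$, and $|v|_\nu<\infty$ for every $\nu$. Take $m=2$, and fix $T$ so that $Q(u+U,\cdot)$ has norm at most $\frac1{16}$ for $t\geq T$. Apply Lemma \ref{linear} with $\nu\in\frac14+\frac12\IZ$, $\nu>1$. All the $v_n$ vanish, so
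$$|v|_\nu\leq e^{\nu T}\|v(T)\|_2+\tfrac12|v|_\nu+C\sup_r r^\nu e^{-cr}.$$
Hence $|v|_\nu\leq(C_1\nu)^\nu$ with $C_1$ independent of $\nu$, that is, $\|v\|_2\leq(C_1\nu/r)^\nu$. For each large $r$, take the largest allowed $\nu\leq\frac{r}{eC_1}$. This gives $\|v\|_2\leq Ce^{-r/(eC_1)}$. The derivatives of $v$ are bounded, so \eqref{interp} completes the proof.
\end{proof}

\section{Holonomy and Averaging on ALF Ends}\label{secavg}
Let $(E,A)$ be an instanton on an ALF end $(X,g)$ of order $\tau$. We take components of tensors in the invariant coframe $dx^j,\eta$. We write $\nabla_j$ for the covariant derivative along the horizontal lift of $\frac{\p}{\p x^j}$, and $\nabla_\theta$ for that along $\p_\theta$. The $m$th $\theta$ derivatives of the components of $g$ are $O'(r^{-\tau-m})$ for $m\geq1$. On a circle $\sup|\p_\theta f|\leq C_m\sup|\p_\theta^mf|$. Hence the Lie derivative $\mathcal{L}_{\p_\theta}g$ is negligible.

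By $\epsilon$-regularity on balls of a fixed radius,
\begin{align}\label{small}
|\nabla^mF_A|\to0\quad\text{as }r\to\infty,\text{ for every }m.
\end{align}
Along the fiber over $x$, choose a unitary frame in which $\nabla_\theta-\p_\theta$ is constant and diagonal, with entries in $i[0,1)$. Extend it by parallel transport along horizontal lifts of rays from $x$. By \eqref{small}, the connection form over the unit ball about $x$ is bounded in every $C^m$, uniformly in $x$. We call such frames {\em bounded}. Let $H\in\Gamma(\mathrm{End}\,E)$ be the holonomy around the fibers. It satisfies $\nabla_\theta H=0$, and all its derivatives are bounded.

\begin{lemma}\label{hol}
The eigenvalues of $H$ converge as $r\to\infty$.
\end{lemma}
\begin{proof}
We adapt the usual proof that a monopole has a mass \cite{JT80,Fa21}. The function $f=\tr H^m$ is defined on the base, and the variation formula for holonomy gives $|df|\leq C\int_0^{2\pi}|F_A|d\theta$. So $df\in L^2\cap L^\infty$. By the Sobolev inequality on $\IR^3$, $f$ differs from a constant by an $L^6$ function. A Lipschitz function in $L^6$ tends to zero. Thus the characteristic polynomial of $H$ converges.
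\end{proof}

Write the distinct limits as $e^{2\pi i\lambda/l}$, $\lambda\in\Lambda\subset\IR$. For large $r$ we have $E=\oplus E_\lambda$, where $E_\lambda$ belongs to the eigenvalues near $e^{2\pi i\lambda/l}$. Define a skew-hermitian endomorphism $\Psi$, tending to zero at infinity, and an operator $\Theta$ by
$$H|_{E_\lambda}=\exp2\pi\left(\tfrac{i\lambda}{l}+\Psi\right),\qquad\Theta:=\nabla_\theta+\Psi .$$
Since $\nabla_\theta\Psi=0$, the operator $\Theta+\frac{i\lambda}l$ has trivial holonomy on $E_\lambda$. Its fiberwise kernel is a hermitian bundle $W_\lambda$ on the base, and
$$E_\lambda=\Pi^*W_\lambda,\qquad\Theta|_{E_\lambda}=\p_\theta-\tfrac{i\lambda}l .$$
The projections onto the $E_\lambda$ and the endomorphism $\Psi$ are smooth functions of $H$, so they have bounded derivatives. Solving $(\Theta+\frac{i\lambda}l)f=0$ from a slice $\theta=0$ therefore produces bounded frames that are pulled back from the $W_\lambda$.

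Let $\Theta$ act on $\mathrm{End}\,E$ by commutator, and on $\mathrm{End}\,E$-valued tensors componentwise. On each fiber it is skew-adjoint, with spectrum in the fixed discrete set $i(\IZ+l^{-1}(\Lambda-\Lambda))$. Its kernel is $\oplus\,\mathrm{End}\,W_\lambda$, and this contains $\Psi$. Let $f^0$ denote the projection of $f$ onto the kernel. In this section $\|f\|$ denotes the $L^2(d\theta)$ norm on a fiber. Since $\Psi\to0$,
\begin{align}\label{coerce}
\|f-f^0\|\leq C\|\Theta f\|,\qquad\|f\|\leq C(\|\nabla_\theta f\|+\|f^0\|).
\end{align}
Let $\bar A$ be the $\theta$ average of the block diagonal part of $A$, and set $\alpha:=A-\bar A$. Then $\alpha(\p_\theta)=0$, $\alpha^0=0$, and all derivatives of $\alpha$ are bounded. There are connections $B_\lambda$ on $W_\lambda$ such that
\begin{align}\label{Abar}
\bar A=\oplus_\lambda\left(\Pi^*B_\lambda-V^{-1}(i\lambda+\Phi_\lambda)\eta\right),\qquad\Phi_\lambda:=V\Psi|_{W_\lambda}+i\lambda\left(\tfrac Vl-1\right).
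\end{align}

\begin{proposition}\label{alpha}
The form $\alpha$ is negligible. If $g=g_0$, it is exponentially small.
\end{proposition}
\begin{proof}
Since $\Theta$ commutes with $d_{\bar A}$, we have
\begin{align}\label{bdef}
b:=[\Theta,d_A]=\Theta\alpha=\iota_{\p_\theta}F_A-d_A\Psi .
\end{align}
Set $G:=\Theta F_A=d_Ab$. Then $b^0=0$, $G^0=0$, and $G_{\theta j}=\nabla_\theta b_j$. By \eqref{coerce},
\begin{align}\label{bG}
\|\alpha\|\leq C\|b\|\leq C\|G\|.
\end{align}
We also have
$$\nabla_jb_k=\Theta\nabla_j\alpha_k-[b_j,\alpha_k],\qquad\nabla_\theta\nabla_jb_k=\nabla_jG_{\theta k}+[F_{\theta j},b_k].$$
The first identity gives $\|(\nabla_jb_k)^0\|\leq C\|b\|$. With the second and \eqref{coerce}, we obtain $\|\nabla b\|\leq C(\|\nabla G\|+\|G\|)$.

The Bochner formula has the form $\nabla^*\nabla F_A=\mathcal{R}\cdot F_A+F_A\cdot F_A$, where $\mathcal{R}$ is the Riemann tensor and dots denote contractions. Applying $\Theta$ yields
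$$\nabla^*\nabla G=\mathcal{R}\cdot G+F_A\cdot G+b\cdot\nabla F_A+\nabla b\cdot F_A+\mathcal{E}.$$
The term $\mathcal{E}$ is linear in $\mathcal{L}_{\p_\theta}g$ and its derivatives, with bounded coefficients. So it is negligible, and it is zero if $g=g_0$. By \eqref{small} and the bounds on $b$,
$$\|\nabla^*\nabla G\|\leq o(1)(\|G\|+\|\nabla G\|)+\|\mathcal{E}\|.$$

We finish with an Agmon estimate. Let $\chi(r)$ be a Lipschitz function, supported in $\{r\geq R\}$, which decays exponentially together with its derivative. Integration by parts gives
$$\int|\nabla(\chi G)|^2dv=\int\left(|d\chi|^2|G|^2+\chi^2\langle\nabla^*\nabla G,G\rangle\right)dv .$$
The Christoffel symbols in our coframe tend to zero, so \eqref{coerce} and $G^0=0$ give $\int\chi^2|G|^2dv\leq C\int|\nabla(\chi G)|^2dv$. For $R$ large we absorb the $o(1)$ terms and find
$$\int\chi^2|G|^2dv\leq C\int\left(|d\chi|^2|G|^2+\chi^2|\mathcal{E}|^2\right)dv,$$
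with $C$ independent of $\chi$. Let $\varpi=(1+\frac{cr}N)^N$ with $N$ arbitrary, or $\varpi=e^{cr}$ if $g=g_0$. Take $\chi=\chi_0\min\{\varpi,Me^{-cr}\}$, where $\chi_0$ is a fixed cutoff equal to $1$ for $r\geq R+1$. On that region $|\chi'|\leq c\chi$, so for small $c$ the $d\chi$ term there is absorbed. Letting $M\to\infty$ shows $\varpi G\in L^2$. By \eqref{bG}, $\varpi\alpha\in L^2$, and the result follows from \eqref{interp}.
\end{proof}

\section{Estimating \texorpdfstring{$F_A$}{the Curvature}}
\begin{theorem}\label{quad}
On an ALF end of order $\tau>0$, we have $\Psi=O'(r^{-1})$ and $F_A=O'(r^{-2})$.
\end{theorem}
\begin{proof}
Let $\tau_1=\min\{\tau,1\}$ and $\xi=g(\p_\theta,\cdot)$, so that $|d\xi|=O(r^{-1-\tau_1})$. Since $d_A^*F_A=0$, the section $d_A^*\iota_{\p_\theta}F_A$ is a contraction of $d\xi$ with $F_A$. Contraction with $\p_\theta$ maps the anti-self-dual forms conformally onto $\xi^\perp$. Hence $|F_A|\leq C|\iota_{\p_\theta}F_A|$, and $d_A^*\iota_{\p_\theta}F_A=F_A(\p_\theta,Z)$ for a real vector field $Z=O(r^{-1-\tau_1})$. By \eqref{bdef} and Proposition \ref{alpha},
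\begin{align}\label{Psieq}
d_A\Psi-\iota_{\p_\theta}F_A\quad\text{and}\quad\nabla^*\nabla\Psi-\nabla_Z\Psi\quad\text{are negligible.}
\end{align}

Let $\Delta=d^*d$. Kato's inequality gives $(\Delta-Z)|\Psi|\leq Cr^{-4}$ wherever $\Psi\neq0$. On functions of $x$, the Laplacian of $g_0$ is $V^{-1}$ times the Euclidean one. So $v=r^{-1}-r^{-1-\tau_1/2}$ satisfies
$$(\Delta-Z)v=V^{-1}\tfrac{\tau_1}2\left(1+\tfrac{\tau_1}2\right)r^{-3-\tau_1/2}+O(r^{-3-\tau_1}).$$
Choose $R_1$ large, and then $C_1$ large. The function $|\Psi|-C_1v$ is negative on $\{r=R_1\}$, tends to zero at infinity, and can have no positive local maximum in $\{r>R_1\}$. Hence $|\Psi|\leq C_1r^{-1}$.

Now pair the second expression in \eqref{Psieq} with $\chi^2\Psi$, where $\chi$ is a cutoff at scale $R$, and integrate by parts. This gives $\int\chi^2|d_A\Psi|^2dv=O(R^{-1})$, and therefore
\begin{align}\label{energy}
\int_{R/2<r<2R}|F_A|^2dv\leq CR^{-1}.
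\end{align}
For $|x|=R$, trivialize the circle bundle radially over the ball of radius $\frac R2$ about $x$, and pass to the cover on which $\theta\in\IR$. After rescaling by $R^{-1}$, the metric on this cover tends smoothly to a flat metric as $R\to\infty$. A ball of radius $\delta R$ covers each point at most $C(1+\delta R)$ times. By \eqref{energy} its energy is at most $C(R^{-1}+\delta)$. For a small fixed $\delta$, $\epsilon$-regularity gives $F_A=O'(r^{-2})$. The bounds on the derivatives of $\Psi$ follow from \eqref{Psieq}.
\end{proof}

\begin{corollary}\label{reduce}
Each pair $(B_\lambda,\Phi_\lambda)$ satisfies \eqref{hyp}. If $g=g_0$, then $F_{B_\lambda}-\ast d_{B_\lambda}\Phi_\lambda$ is exponentially small.
\end{corollary}
\begin{proof}
We have $\Phi_\lambda=O'(r^{-1})$ because $V=l+O'(r^{-1})$. The $g_0$-self-dual part of a two-form $F$ is given by $F_{23}+VF_{1\theta}$ and its cyclic permutations. For the curvature of the lift of a pair $(B,\Phi)$, equation \eqref{GH} gives
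$$F_{23}+VF_{1\theta}=(F_B)_{23}-V^{-1}(\p_1V)\Phi-V\nabla_1(V^{-1}\Phi)=(F_B-\ast d_B\Phi)_{23}.$$
The $g_0$-self-dual part of $F_A$ is $O'(r^{-2-\tau})$ by Theorem \ref{quad}, and is zero if $g=g_0$. Proposition \ref{alpha} controls $F_A-F_{\bar A}$.
\end{proof}

Section \ref{secapprox} now identifies each $W_\lambda$ with a Dirac bundle and assigns moments to it.

\section{Scattering and the Growth of the Moments}
In this section $g=g_0$. We fix $\lambda\in\Lambda$ and prove the following estimate.

\begin{theorem}\label{growth}
The moments of $(B_\lambda,\Phi_\lambda)$ satisfy $\|M_n\|_{L^2}\leq C^n$ for some $C$.
\end{theorem}

We use the coordinates $(w,s)$ of \eqref{hopf}. All constants below are uniform under changes of these coordinates by $SU(2)$.

\subsection{The scattering matrix}
Anti-self-duality and \eqref{GH} give $[\nabla_2,\nabla_3]=-[\nabla_1,V\nabla_\theta]$ and its cyclic permutations. Hence the operators
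$$D:=\nabla_s+iV\nabla_\theta-\lambda,\qquad D':=\nabla_{\bar w}=\tfrac12(\nabla_1+i\nabla_2)$$
commute. Write $D=\bar D+\alpha_s$ and $D'=\bar D'+\alpha_{\bar w}$, where $\bar D$ and $\bar D'$ are formed with $\bar A$. Let $p$ be the fiberwise orthogonal projection from sections of $E$ onto sections of $W_\lambda$. It commutes with $\bar D$ and $\bar D'$.

We first study the range of $p$, where $\bar D=\nabla^{B_\lambda}_s-i\Phi_\lambda$. Put $w=|w|e^{i\varphi}$ and $y=\frac{r+s}{2r}$. Trivialize $\cO(2\beta)$ for $w\neq0$ by restricting to $z=(\sqrt ye^{-i\varphi},\sqrt{1-y})$. Its connection becomes $d+2i\beta y\,d\varphi$. Direct differentiation shows that
\begin{align}\label{sigma}
\sigma_\beta:=\left(\frac{r-s}{w}\right)^\beta=\left(\frac{1-y}y\right)^{\beta/2}e^{-i\beta\varphi}
\end{align}
is annihilated by $\nabla^{B_0}_s+\frac\beta r$ and by $\nabla^{B_0}_{\bar w}$. We work on the double cover with coordinate $w^{1/2}$. There $\sigma=\oplus\sigma_\beta$ is an isomorphism from the trivial bundle $\IC^N=\oplus\IC^{N_\beta}$ to $W_\lambda$, and
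$$\sigma^{-1}\bar D\sigma=\p_s+J,\qquad\sigma^{-1}\bar D'\sigma=\p_{\bar w}+J',$$
where
$$J:=\sigma^{-1}\left(a_s-\frac{i\psi}r\right)\sigma,\qquad J':=\sigma^{-1}a_{\bar w}\sigma .$$
Conjugation by $\sigma$ divides the $(\beta,\beta')$ block by $\sigma_q$, $q=\beta-\beta'$, and $|\sigma_q|^{\pm1}\leq(2r/|w|)^{|q|}$. The decay \eqref{blocks} exactly compensates for this growth. Thus $J$, $J'$, and their derivatives are $O(r^{-2})$ for large $|w|$. Let $Y(s,w)$ solve $\p_sY+JY=0$ with $Y(-\infty,w)=1$. Then $Y^{\pm1}$ and their derivatives are bounded. Set $\bar S(w):=Y(+\infty,w)$, so that $\bar S=1+O(|w|^{-1})$.

The matrix $\bar S$ need not be holomorphic, since $\bar A$ is only approximately anti-self-dual. We correct it using $A$.

\begin{proposition}\label{scatter}
For some $R_1$ there is a bounded matrix function $S$ on $\{|w|\geq R_1\}$, holomorphic in $w^{1/2}$, with $|S-\bar S|\leq Ce^{-c|w|}$.
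\end{proposition}
\begin{proof}
Over a small disc in the $w$ plane, trivialize the circle bundle and the bundles $W_{\lambda'}$ by parallel transport in $s$ from $s=0$. The curvatures are $O'(r^{-2})$, so the connection forms and their derivatives are bounded. For each $w$, we regard $D$ and $\bar D$ as elliptic operators on the cylinder $\IR\times S^1$ with coordinates $(s,\theta)$. On $E_{\lambda'}$,
$$\bar D=\left(\p_s+il\p_\theta+\lambda'-\lambda\right)+i(V-l)\p_\theta-i\Phi_{\lambda'} .$$
The first term acts on $e^{i(ks+m\theta)}$ by $ik-lm+\lambda'-\lambda$. The real part vanishes only when $m=0$ and $\lambda'=\lambda$. So on the range of $1-p$ this term is an isomorphism from the Sobolev space $L^2_1$ to $L^2$. The other terms have norm $O(|w|^{-1})$. Conjugating by $\cosh\epsilon s$ changes the operator by $O(\epsilon)$. Hence, for $|w|$ large and $\epsilon>0$ small, $\bar D$ has a uniformly bounded inverse on the range of $1-p$, mapping $e^{\epsilon|s|}L^2$ to $e^{\epsilon|s|}L^2_1$.

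Set $\cX=e^{\epsilon|s|}L^2_1$ and $\cY=e^{-\epsilon|s|}L^2$. Since $|\sigma^{\pm1}|\leq C(1+|s|)^C$, the formula
$$\cG f:=\bar D^{-1}(1-p)f+\sigma Y\int_{-\infty}^sY^{-1}\sigma^{-1}pf\,ds'$$
defines a uniformly bounded right inverse $\cG:\cY\to\cX$ of $\bar D$. The kernel of $\bar D$ in $\cX$ is $\sigma Y\IC^N$. By Proposition \ref{alpha}, for small $\epsilon$ the map $\alpha_s:\cX\to\cY$ has norm $O(e^{-c|w|})$. Therefore the solutions of $Df=0$ in $\cX$ are exactly
\begin{align}\label{jost}
f=(1+\cG\alpha_s)^{-1}\sigma Yv,\qquad v\in\IC^N.
\end{align}
For such a solution,
\begin{align}\label{heq}
h:=\sigma^{-1}pf=Y\left(v-\int_{-\infty}^sY^{-1}\sigma^{-1}p(\alpha_sf)\,ds'\right).
\end{align}
So $h(-\infty)=v$, and we define $S(w)v:=h(+\infty)$. Equation \eqref{heq} gives $|S-\bar S|\leq Ce^{-c|w|}$.

It remains to show that $S$ is holomorphic. Fix $v$. The bounds above also hold for $w$ and $\bar w$ derivatives, so the operators in \eqref{jost} depend smoothly on $w$. Thus $f$ is a smooth function of $w$ with values in $\cX$, and by elliptic regularity with values in $e^{\epsilon|s|}L^2_m$ for every $m$. Then $f':=D'f$ is a smooth family in $\cX$, and $Df'=0$. So $f'$ also has the form \eqref{jost}, and $h':=\sigma^{-1}pf'$ satisfies
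$$\p_{\bar w}h=h'-J'h-\sigma^{-1}p(\alpha_{\bar w}f).$$
As $s\to\pm\infty$, the last two terms tend to zero, and $h$ and $h'$ converge, locally uniformly in $w$. Hence $\p_{\bar w}h(\pm\infty)=h'(\pm\infty)$ as distributions. At $-\infty$ this says $h'(-\infty)=0$, so $f'=0$ by \eqref{jost}. At $+\infty$ it then says $\p_{\bar w}(Sv)=0$.
\end{proof}

\subsection{Recovering the moments}
\begin{proof}[Proof of Theorem \ref{growth}]
By Proposition \ref{scatter} and Cauchy's estimates,
\begin{align}\label{cauchy}
S=1+\sum_{0<n\in\frac12\IZ}S_nw^{-n},\qquad|S_n|\leq CR_1^n .
\end{align}
We compute $S_n$ from $\bar S$. Along a line $w=\text{const}$, the variable $y$ increases from $0$ to $1$, and
$$\frac1r=\frac{2\sqrt{y(1-y)}}{|w|},\qquad\frac{ds}r=\frac{dy}{2y(1-y)}.$$
Use $(y,\varphi)$ as coordinates on $S^2$. The term $e^{-nt}u_n$ of \eqref{asym} contributes $|w|^{-n}J_n\,dy$ to $J\,ds$, where
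\begin{align}\label{Jn}
J_n(y,\varphi):=(4y(1-y))^{n/2}\,\sigma^{-1}\left(a_n(\p_y)-\frac{i\psi_n}{2y(1-y)}\right)\sigma .
\end{align}
This is integrable in $y$ by \eqref{select}. For $\nu>\max|\beta-\beta'|$, the remainder in \eqref{asym} contributes $O(|w|^{-\nu})$ to the $L^1(ds)$ norm of $J$. Insert these terms into the series
$$\bar S=1+\sum_{k\geq1}(-1)^k\int_{s_1>\cdots>s_k}J(s_1)\cdots J(s_k),$$
whose $k$th term is bounded by $(C/|w|)^k$. Since $S$ and $\bar S$ have the same asymptotic expansion as $|w|\to\infty$ with $\varphi$ fixed,
\begin{align}\label{dyson}
e^{-in\varphi}S_n=\sum_{k\geq1}(-1)^k\sum_{n_1+\cdots+n_k=n}\int_{y_1>\cdots>y_k}J_{n_1}(y_1,\varphi)\cdots J_{n_k}(y_k,\varphi).
\end{align}

The section $\sigma_\beta=(z_2/\bar z_1)^\beta$ has weight zero. So the weight $\mu$ part of $u_n$ contributes a multiple of $e^{-i\mu\varphi}$ to $J_n$. By Proposition \ref{formal} only weights $\mu\leq n$ occur, and the weight $n$ part of $u_n$ is that of $m_n$. By Proposition \ref{specL} it equals $(\gamma\xi,\xi)$, where
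$$\xi^{\beta\beta'}=z_1^{n+q}\bar z_2^{\,n-q}\,\Gamma_n^{\beta\beta'}$$
for a constant matrix $\Gamma_n$. From \eqref{gamma}, $\gamma(\p_y)=-\frac{i}{2y(1-y)}$. With \eqref{sigma} and \eqref{Jn}, we find that the coefficient $\hat J_n$ of $e^{-in\varphi}$ in $J_n$ is
\begin{align}\label{Jhat}
\hat J_n^{\beta\beta'}(y)=-i\,2^n\,y^{n+q-1}(1-y)^{n-q-1}\,\Gamma_n^{\beta\beta'} .
\end{align}
Comparing coefficients of $e^{-in\varphi}$ in \eqref{dyson} gives
\begin{align}\label{dyson2}
S_n=\sum_{k\geq1}(-1)^k\sum_{n_1+\cdots+n_k=n}\int_{y_1>\cdots>y_k}\hat J_{n_1}(y_1)\cdots\hat J_{n_k}(y_k).
\end{align}

Give matrices the submultiplicative norm $|T|=\sum_{\beta,\beta'}\|T^{\beta\beta'}\|_{\mathrm{op}}$. Each block of \eqref{Jhat} is a constant matrix times a positive function. Hence there is no cancellation in the $k=1$ term of \eqref{dyson2}:
$$x_n:=\int_0^1|\hat J_n|\,dy=\left|\int_0^1\hat J_n\,dy\right| .$$
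Equation \eqref{dyson2} now gives
$$x_n\leq|S_n|+\sum_{k\geq2}\ \sum_{n_1+\cdots+n_k=n}x_{n_1}\cdots x_{n_k}.$$
By \eqref{cauchy} and Lemma \ref{major}, $x_n\leq C_1^n$. Integrating \eqref{Jhat} over $[\frac13,\frac23]$ shows $|\Gamma_n|\leq9^nx_n\leq(9C_1)^n$.

Since $|z_1^{n+q}\bar z_2^{\,n-q}|\leq1$, this bounds the weight $n$ part of $M_n$. The constants are uniform in the coordinates, so the same bound holds for every $SU(2)$ translate of $M_n$. By Schur orthogonality, the squared $L^2$ norm of the weight $n$ part, averaged over these translates, equals $\frac1{2n+1}\|M_n\|_{L^2}^2$. The theorem follows.
\end{proof}

\section{Instanton and Monopole Asymptotics}
We now assemble the theorems of Section \ref{Intro}.

\begin{proof}[Proof of Theorem \ref{thmC}]
The curvature bound is Theorem \ref{quad}. By Proposition \ref{alpha}, $A$ differs from \eqref{Abar} by a negligible term. By Corollary \ref{reduce}, Proposition \ref{expand} applies to each $(B_\lambda,\Phi_\lambda)$. The remainder in \eqref{asym} contributes $O'(r^{-1-\nu})$ to both $B_\lambda$ and $\Phi_\lambda$. For the last assertion take $\nu=1$.
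\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{growth} and Corollary \ref{conv}, the multipole series of each $(B_\lambda,\Phi_\lambda)$ is convergent. Propositions \ref{alpha} and \ref{remainder} show that \eqref{normal} is exponentially small.

On $E_\lambda$ we have $H=\exp\frac{2\pi}V(i\lambda+\frac{\phi_0+\psi}r)$ with $\psi=O(r^{-1})$. This gives the eigenvalues of $H$. It also shows that $P_{\lambda,\beta}$ is the pullback of the spectral projection $P_\beta$ of $\phi_0+\psi$ for the eigenvalues near $i\beta$. Since $\bar A$ preserves each $E_\lambda$, \eqref{projl} follows from Proposition \ref{alpha}. Since $P_{\lambda,\beta}$ commutes with $\nabla_\theta$, it suffices to prove \eqref{projb} with $B_\lambda$ in place of $A$.

Let $\pi_\beta$ be the projection onto $W_\lambda(\beta)$, and consider the submultiplicative norm
$$|T|_*:=\sum_{\beta,\beta'}r^{|\beta-\beta'|}\|T^{\beta\beta'}\|_{\mathrm{op}}.$$
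By \eqref{blocks}, $|\psi|_*=O(r^{-1})$ and $|a|_*+|\nabla^{B_0}\psi|_*=O(r^{-2})$. The Neumann series for the resolvent of $\phi_0+\psi$ then gives $|P_\beta-\pi_\beta|_*=O(r^{-1})$ and $|d_{B_\lambda}P_\beta|_*=O(r^{-2})$. Hence $T=P_{\beta_1}(d_{B_\lambda}P_{\beta_2})P_{\beta_2}$ satisfies $|T|_*=O(r^{-2})$. Because $T=P_{\beta_1}TP_{\beta_2}$ and $P_\beta\to\pi_\beta$, for large $r$ we have
$$|T|\leq2|\pi_{\beta_1}T\pi_{\beta_2}|=O(r^{-2-|\beta_1-\beta_2|}).$$
This is \eqref{projb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Lift the monopole to the product end with $V=l$ and $\eta=d\theta$. Then $H=e^{2\pi\Phi/l}$. The ordered eigenvalues of $-i\Phi$ are continuous, and by Lemma \ref{hol} they approach a discrete set. Hence they converge. Let $\Lambda$ be the set of their limits, and now choose $l$ larger than the diameter of $\Lambda$. With these choices, $\Psi=l^{-1}(\Phi-i\lambda)$ on $E_\lambda$, and $\Theta+\frac{i\lambda}l$ is the original $\p_\theta$. So $W_\lambda$ is the spectral subbundle of $\Phi$ for the eigenvalues near $i\lambda$. The isomorphism and the estimates of Theorem \ref{thmB} therefore descend to $\IR^3$.
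\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Convergence is Corollary \ref{conv}. The sum and its lift have curvature $O(r^{-2})$, which is square integrable near infinity.

Next take $W=\cO(2\beta_1)\oplus\cO(2\beta_2)$ and $n=1+|\beta_1-\beta_2|$. Choose $M_n$ with $M_n^{\beta_1\beta_2}\neq0$, and let all other moments vanish. Then $\phi=r\hat\Phi$ satisfies
$$P_{\beta_1}(\nabla_r\phi)P_{\beta_2}=-nr^{-n-1}M_n^{\beta_1\beta_2}+o(r^{-n-1}).$$
The left side equals $i(\beta_2-\beta_1+o(1))P_{\beta_1}\nabla_rP_{\beta_2}$. So the exponent in \eqref{projb} is attained.

Finally, let $W$ be trivial of rank two, and let $T_1,T_2,T_3$ be an orthonormal basis of $\mathfrak{su}(2)$. Take $M_1=\sum_j\frac{x^j}rT_j$ and no other moments. This nonabelian dipole is familiar as the far field of the Harrington--Shepard caloron \cite{GPY81}. On the $x^3$ axis, $\nabla_j\hat\Phi=r^{-3}T_j+O(r^{-4})$ for $j=1,2$. Hence $F_{23}$ and $F_{31}$ are $O(r^{-3})$ there, and
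$$[F_{23},F_{31}]=r^{-6}[T_1,T_2]+O(r^{-7}).$$
The curvature components of a sum of $U(1)$ connections commute, so they cannot approximate these to $o(r^{-3})$.
\end{proof}

\end{document}
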